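# Approximating the Fréchet Distance in Near-Linear Work and Polylogarithmic Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\varepsilon>0$, we give a deterministic parallel algorithm that approximates the Fréchet distance of two curves with at most $n$ vertices within a constant factor, in $O(n^{1+\varepsilon})$ work and $O(\log^2 n)$ depth. It handles the discrete distance in any metric space and the continuous distance of curves in $\mathbb R^d$ with integer vertices. The factor depends only on $\varepsilon$. For the discrete distance we also give a randomized $(3+\varepsilon)$-approximation with $O(n^{5/3+\varepsilon})$ work and $O(\log^3 n)$ depth. Up to a factor $n^\varepsilon$, the two work bounds equal the sequential running times of Huang, Wang, and Zhang and of van der Horst and Ophelders.

Those algorithms find surrogate curves by a scan in which each search starts where the previous one ended. We replace the scan by a search with a constant number of rounds. A piece of one curve that fails a few well-chosen tests must occur rarely in the other curve. Locating that one piece then eliminates most candidate positions for all pieces near it.

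## 1 Introduction

The *Fréchet distance* is the length of the shortest leash with which two walkers can traverse two curves when neither may turn back.

Let $\tau$ and $\sigma$ be polygonal curves with $n$ and $m\le n$ vertices. A *matching* is a path in the product of their parameter intervals that joins the two start points to the two end points and is nondecreasing in both coordinates. Its *cost* is the largest distance $\|\tau(x)-\sigma(y)\|$ over its points $(x,y)$. The *continuous* distance $d_{\mathrm F}(\tau,\sigma)$ is the least cost of a matching. For the *discrete* distance $d_{\mathrm{dF}}(\tau,\sigma)$, the path visits only pairs of vertices and uses the steps $(1,0)$, $(0,1)$, and $(1,1)$. This definition makes sense in any metric space.

**Exact algorithms.** The continuous distance can be computed in $O(nm\log n)$ time [AG95] and the discrete one in $O(nm)$ time [EM94]. Later improvements are polylogarithmic; see [CH26].

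**Hardness and lower bounds.** Under the Orthogonal Vectors Hypothesis, no strongly subquadratic algorithm is exact [Bri14], and none achieves a factor below $3$ [BOS19].

**Approximation algorithms.** Cheng, Huang, and Zhang [CHZ25] obtained the first constant factor in strongly subquadratic time. Liu and Wang [LW26] lowered their factor from $7+\varepsilon$ to $5+\varepsilon$ and identified the search for *surrogates* as the remaining obstacle. Concurrently, van der Horst and Ophelders [HO26] reached $3+\varepsilon$ with a deterministic left-to-right search. Huang, Wang, and Zhang [HWZ26] applied such a search recursively and obtained a constant factor in $O(n^{1+\varepsilon})$ time. Katz [Kat26] independently gave a simpler recursion whose exponent tends to $3/2$.

**Parallel algorithms.** Grid dynamic programs can be run in polylogarithmic depth with roughly quadratic work by divide and conquer [AALM90]. Barenboim, Filtser, Filtser, and Fischer [BFFF26] study the parallel computation of the discrete Fréchet distance. Their paper predates the first near-linear constant-factor algorithm, even a sequential one. The searches in [HO26, HWZ26, Kat26] form chains of polynomially many dependent steps.

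| Variant | Guarantee | Work | Depth | Reference |
|---|---|---|---|---|
| Both | $7+\varepsilon$ | $\widetilde O(nm^{0.99})$ | sequential | [CHZ25] |
| Continuous | $5+\varepsilon$ | $\widetilde O(nm^{8/9})$ | sequential | [LW26] |
| Discrete | $5+\varepsilon$ | $\widetilde O(nm^{4/5})$ | sequential | [LW26] |
| Both | $3+\varepsilon$ | $\widetilde O(nm^{2/3})$ | sequential | [HO26] |
| Both | $O_{d,\varepsilon}(1)$ | $O(n^{1+\varepsilon})$ | sequential | [HWZ26] |
| Both | $O_\varepsilon(1)$ | $O(n^{1+\varepsilon})$ | $O(\log^2 n)$ | Theorems 4.7, 5.1 |
| Discrete | $3+\varepsilon$ | $O(n^{5/3+\varepsilon})$ | $O(\log^3 n)$ | Theorem 5.5 |

*Table 1. Constant-factor approximations of the Fréchet distance.*

**Our results.** We show that a constant factor, near-linear work, and polylogarithmic depth can be achieved together, deterministically. For the discrete distance we also reach the factor $3+\varepsilon$ in polylogarithmic depth, with randomization. The continuous gap-decision procedure accepts real coordinates; integrality is used only to choose thresholds.

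The advance is in depth. We do not lower the sequential exponent $5/3$. Our constant is doubly exponential in a polynomial of $1/\varepsilon$ and is larger than that of [HWZ26].

Section 2 outlines the method and Section 3 collects the tools. Section 4 treats the continuous distance and Section 5 the discrete one. Section 6 states an open problem.

## 2 Overview

An *occurrence* of a curve $Z$ in a host curve is a subcurve of the host that is close to $Z$. There may be quadratically many occurrences. Because monotone paths cross, they can be stored in a *table* of linear size [AG95]. Tables for consecutive pieces of $Z$ can be multiplied along a balanced tree, so this part of the computation has low depth.

To obtain the table of a piece, it suffices to know one occurrence, its *surrogate*. By the triangle inequality, the table of the surrogate is an approximate table of the piece. The surrogate lies on the host, so its table can be assembled from an index that compares the host with itself and is shared by all queries. This scheme comes from [CHZ25, LW26, HO26], and the recursive construction of the index from [HWZ26].

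It remains to find surrogates. Suppose that $Z$ has $b$ pieces and the host has about $b$ places for them. Testing all $b^2$ pairs saves nothing. The sequential search makes $O(b)$ tests by always taking the leftmost occurrence after the previous one.

**Elimination.** We arrange the pieces in nested groups. Each group keeps a set of candidate strips of the host, and its pieces are tested on only a few of them. We choose these few strips, using the index alone, so that they contain an occurrence of every *popular* subcurve of the host, meaning one that occurs in many candidates.

A piece that fails all tests is therefore matched to an unpopular subcurve. The group passes one such piece to its parent group, which can afford a wider search. Once the piece is located, the index shows in which candidates it occurs, and all others are discarded. As in the halving algorithm of online learning [Lit88], each failure removes most candidates. Hence every group fails only a constant number of times.

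**Margins.** The index covers only subcurves that start and end on a coarse grid. A parent therefore locates a piece together with its two neighbors. The margin leaves room for a grid-aligned subcurve between the two matched subcurves.

**Factor three.** Elimination loses constant factors. For the factor $3$ we instead estimate, by sampling, how many pieces of a group can be placed in a strip. This search uses only exact tests.

## 3 Preliminaries

We use a CREW PRAM with unit-cost real arithmetic, square roots, and floors. In a general metric, a distance evaluation has unit cost. Sorting [Col88], prefix sums and maxima, and $N$ binary searches or range-minimum queries on $N$ items take $O(N\log N)$ work and $O(\log N)$ depth.

The notation $O(\cdot)$ hides factors depending on $d$ and $\varepsilon$, and $\widetilde O(\cdot)$ also hides polylogarithmic factors. Constants in exponents of $n$ and $B$ (defined below) are absolute. Everything in this section applies to both variants, and $\Delta$ denotes $d_{\mathrm F}$ or $d_{\mathrm{dF}}$.

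### 3.1 Curve notation and portals

A curve $X$ has $|X|\ge1$ edges and positions in $[0,|X|]$. In the discrete case only integer positions exist. A single point counts as a degenerate edge. We write $X[x,y]$ for a subcurve, and call it a *vertex subcurve* if $x<y$ are integers.

Besides the triangle inequality, we use two standard facts.

- *Cutting.* If $\Delta(X,Z)\le r$, then for positions $z_0\le\dots\le z_k$ that start and end at the endpoints of $Z$ there are such positions $x_0\le\dots\le x_k$ on $X$ with $\Delta(X[x_i,x_j],Z[z_i,z_j])\le r$ for all $i\le j$.
- *Concatenation.* Matchings of consecutive subcurves concatenate, and the cost is the maximum of their costs.

The *strips of width* $\omega$ of $X$ are the subcurves $X[u\omega,\min\{(u+2)\omega,|X|\}]$ for integers $u\ge0$ with $u\omega<|X|$. Every $X[x,y]$ with $y-x\le\omega$ lies in one of them.

Fix a threshold $\delta>0$. Every vertex is a *portal*. In the continuous case, so is each point of an edge whose distance from the start of that edge is a multiple of $\delta$. Portals are stored only when needed. All radii below are $O(\delta)$, so a ball contains $O(1)$ portals of each edge, and they can be listed in constant time. Let $\lfloor x\rfloor_\delta$ be the last portal at or before $x$.

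**Lemma 3.1 (Rounding).** *For $x\le y$, we have $\Delta\bigl(X[x,y],X[\lfloor x\rfloor_\delta,\lfloor y\rfloor_\delta]\bigr)\le\delta$.*

*Proof.* The discrete case is trivial. If $\lfloor y\rfloor_\delta\ge x$, the two subcurves share $X[x,\lfloor y\rfloor_\delta]$, and each remaining segment has length at most $\delta$ and is matched to one of its ends. Otherwise the second subcurve is a point within $\delta$ of all of $X[x,y]$. ∎

### 3.2 Tables

Let $\mathrm{Occ}_r(Z,X)$ be the set of pairs $(s,t)$ of portals of $X$ with $s\le t$ and $\Delta(X[s,t],Z)\le r$.

For a finite relation $R$ between ordered sets, let $S$ and $T$ be its sets of first and second coordinates. Let $\mathrm{lo}(s)$ and $\mathrm{hi}(s)$ be the least and greatest partner of $s\in S$. The *hull* of $R$ is
$$\{(s,t)\in S\times T:\ \mathrm{lo}(s)\le t\le \mathrm{hi}(s)\}.$$
A *table* is a relation equal to its hull, stored as $(S,T,\mathrm{lo},\mathrm{hi})$. An *$(r,\rho)$-table for $(Z,X)$* is a table $R$ with
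$$\mathrm{Occ}_r(Z,X)\subseteq R\subseteq \mathrm{Occ}_\rho(Z,X).$$
It has size $O(|X|)$, since $S$ and $T$ lie within $\rho$ of the endpoints of $Z$. A table *appears in* a strip if one of its pairs lies in the strip. To check this, it suffices to look at the pairs $(s,\mathrm{lo}(s))$.

**Lemma 3.2 (Crossing [AG95]).** *If $R\subseteq\mathrm{Occ}_\rho(Z,X)$, then the hull of $R$ is contained in $\mathrm{Occ}_\rho(Z,X)$.*

*Proof.* Let $(s,t)$ be in the hull and choose $(s',t)\in R$. If $s'\le s$, the matchings for $(s',t)$ and $(s,\mathrm{lo}(s))$ start and end in weakly opposite orders, so they intersect. If $s'\ge s$, use $(s,\mathrm{hi}(s))$ instead. Discrete paths can intersect only at grid points. Splicing at the intersection gives a matching from $s$ to $t$. ∎

**Lemma 3.3 (Products).**

1. *The hull of the composition of two tables, or of a union of tables, can be computed in work near-linear in their total size and $O(\log n)$ depth.*
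2. *Let $Z=Z_1\circ\dots\circ Z_k$. From $(r+\delta,\rho)$-tables for all $(Z_i,X)$, an $(r,\rho)$-table for $(Z,X)$ can be computed in $\widetilde O(k|X|)$ work and $O(\log^2 n)$ depth.*

*Proof.* A union is handled by sorting. For a composition, let $M=T_1\cap S_2$. Then $\mathrm{lo}(s)$ is the minimum of $\mathrm{lo}_2$, and $\mathrm{hi}(s)$ the maximum of $\mathrm{hi}_2$, over $M\cap[\mathrm{lo}_1(s),\mathrm{hi}_1(s)]$. We drop $s$ if this set is empty. The new set $T$ consists of the elements of $T_2$ covered by an interval $[\mathrm{lo}_2(u),\mathrm{hi}_2(u)]$ with $u\in M$. These are range-minimum and prefix computations.

For the second part, compose along a balanced binary tree. Concatenation and Lemma 3.2 show that the result lies in $\mathrm{Occ}_\rho(Z,X)$. Cutting an occurrence of cost $r$ at the ends of the $Z_i$ and rounding gives a chain of pairs, one in each table. So the result contains $\mathrm{Occ}_r(Z,X)$. ∎

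### 3.3 Curve simplification

For a single edge $e$, the test $\Delta(X,e)\le r$ takes $\widetilde O(|X|)$ work and $O(\log n)$ depth, and it yields a matching. First check the endpoints. In the continuous case, each vertex of $X$ is within $r$ of an interval of $e$. A prefix maximum of the left ends finds a nondecreasing choice of points if one exists, and convexity extends it over the edges. In the discrete case, find the first vertex farther than $r$ from the start of $e$, and check that it and all later vertices are within $r$ of the end.

Put $\lambda=2\lceil\log_2 n\rceil+4$. The next lemma is a dyadic version of the simplification of Agarwal, Har-Peled, Mustafa, and Wang [AHMW05].

**Lemma 3.4 (Simplification).** *Given $X$ with $|X|\le n$ and $r>0$, one can compute, in $\widetilde O(|X|)$ work and $O(\log n)$ depth, a curve $X'$ with $|X'|\le|X|$ and a nondecreasing surjection $\phi$ from the positions of $X$ to those of $X'$. The map $\phi$ sends each edge into one edge, and for all $x\le y$:*

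1. $\Delta(X[x,y],X'[\phi(x),\phi(y)])\le2r$;
2. *if $\Delta(X[x,y],Y)\le r$ for some curve $Y$, then $\phi(y)-\phi(x)\le\lambda|Y|$.*

*Proof.* Call a dyadic interval of edges *straight* if it is within $2r$ of its chord, the edge joining its endpoints. Single edges are straight. Test all dyadic intervals, and replace each maximal straight one by its chord. The matchings returned by the tests define $\phi$ and give the first claim.

For the second claim, cut $X[x,y]$ into $|Y|$ parts, each within $r$ of an edge of $Y$. A vertex subcurve of such a part is within $r$ of an edge $e'$ whose endpoints are within $r$ of its own. Hence $e'$ is within $r$ of the chord, and the subcurve is within $2r$ of the chord. Each part thus consists of at most two partial edges and at most $\lambda-2$ straight dyadic intervals. On each of these, $\phi$ increases by at most one. ∎

### 3.4 Two search primitives

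The first primitive is a standard use of pairwise independence [Lub86].

**Lemma 3.5 (Hitting sets).** *Let $\mathcal F$ be a family of subsets of a nonempty set $C$, each of size at least $|C|/q$, where $q$ is a positive integer and $|C|,|\mathcal F|\le n^{O(1)}$. A subset of $C$ of size $O(q\log n)$ that meets every member of $\mathcal F$ can be found deterministically in work polynomial in $|C|+|\mathcal F|$ and $O(\log^2 n)$ depth.*

*Proof.* If $|C|\le4q$, take $C$. Otherwise identify $C$ with a subset of $\mathbb Z_p$ for a prime $p\in[|C|,2|C|]$. For uniform $\beta,\gamma\in\mathbb Z_p$, the points $\beta+\gamma u$ with $0\le u<4q$ are uniform and pairwise independent. Each member of $\mathcal F$ contains at least two of them in expectation. By Chebyshev's inequality, it is missed with probability at most $1/2$. Try all pairs $(\beta,\gamma)$, keep one that hits half of the remaining members, and repeat $O(\log n)$ times. ∎

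The second primitive is a *wide search*. Consider a sequence of $n^{O(1)}$ tests whose first and last answers are taken to differ. Run $n^\gamma$ evenly spaced tests at a time, and continue between two whose answers differ. After $O(1/\gamma)$ rounds this finds two consecutive tests that answer like the first and the last, respectively. The answers need not be monotone.

## 4 Continuous Fréchet Algorithm

**Theorem 4.1 (Continuous gap decision).** *For every fixed $\varepsilon\in(0,1]$ there is a constant $\alpha=\exp(\exp(O(\varepsilon^{-2}\log(2/\varepsilon))))$, independent of $d$, with the following property. A deterministic procedure, given $\tau$, $\sigma$, and $\delta>0$, accepts if $d_{\mathrm F}(\tau,\sigma)\le\delta$ and rejects if $d_{\mathrm F}(\tau,\sigma)>\alpha\delta$. It uses $O(n^{1+\varepsilon})$ work and $O(\log^2 n)$ depth.*

Fix an integer $D\ge3$, proportional to $1/\varepsilon$, and set
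$$q=\lceil n^{1/D^3}\rceil,\qquad b=q^D,\qquad B=q^{D^2}.$$
We assume $n$ is large enough that $q$ exceeds each of the constant and polylogarithmic quantities it is compared with below. Smaller inputs are solved exactly.

### 4.1 Batches and windows

A *batch* consists of a host curve $H$, a *length* $L\le q^{D^3}$ that is a power of $q$, a threshold $r\ge\delta$, and a list of queries $(Z,X)$. Here $Z$ is any curve with $|Z|\le L$, and $X$ is a vertex subcurve of $H$. All curves have at most $n$ edges. The *volume* of the batch is
$$V=\sum_{(Z,X)}(|X|+L).$$
Its *level* is the least $\iota\ge0$ with $L\le Bq^{(D-1)\iota}$. To *solve* the batch is to compute an $(r,c_\iota r)$-table for every query, where $c_\iota=8^{(5D)^\iota}$. We do this by induction on the level.

Apply Lemma 3.4 to $H$ at threshold $r$, obtaining $H'$ and $\phi$. Put $w=\lambda L$, and call the strips of width $w$ of $H'$ *windows*. For each query $(Z,X)$, create a *task* $(Z,W)$ for every window $W$ that meets $\phi(X)$. A query creates at most $|X|/w+3$ tasks, so
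$$w\cdot(\text{number of tasks})\le3\lambda V.\tag{1}$$

**Lemma 4.2 (Reduction to tasks).** *From $(4r,\rho)$-tables for all tasks, one can compute $(r,\rho+3r)$-tables for all queries in $\widetilde O(V)$ work and $O(\log n)$ depth.*

*Proof.* Fix a query and let $R'$ be the hull of the union of its task tables. By Lemma 3.2, $R'\subseteq\mathrm{Occ}_\rho(Z,H')$. Put $\nu(x)=\lfloor\phi(x)\rfloor_\delta$. Return the pairs $s\le t$ of portals of $X$ such that $s$ and $t$ are within $r$ of the first and last point of $Z$, respectively, and $(\nu(s),\nu(t))\in R'$.

Since $\nu$ is monotone, the partners of each $s$ form a contiguous range among the admissible $t$ whose image is a second coordinate of $R'$. So the relation is a table, and binary searches compute it.

By Lemmas 3.1 and 3.4, every returned pair has cost at most $\rho+\delta+2r$. Conversely, let $(s,t)\in\mathrm{Occ}_r(Z,X)$. Then $\phi(t)-\phi(s)\le w$, so one window contains both $\nu(s)$ and $\nu(t)$. This pair has cost at most $r+2r+\delta\le4r$ and belongs to $R'$. ∎

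At level $0$ we have $L\le B$. For each task and each edge $e$ of $Z$, compute $\mathrm{Occ}_{5r}(e,W)$ by testing all $O(w^2)$ pairs of portals near the endpoints of $e$. Lemma 3.3 gives a $(4r,5r)$-table for the task, and Lemma 4.2 gives the factor $c_0=8$. The work is $wB^{O(1)}$ per task.

From now on let $\iota\ge1$ and $c=c_{\iota-1}$. Batches of length $L/B$ or $L/q^{D-1}$ have lower level, so they can be solved with factor $c$. All tasks run in lockstep, and their simultaneous recursive queries are collected in a common batch with host $H'$.

### 4.2 Transfer through the host

Cut $H'$ at the multiples of $L/B$ into *tiles*. A subcurve is *aligned* if it is a union of tiles. Each window is aligned and contains at most $2\lambda B$ tiles.

**Lemma 4.3 (Transfer).** *Let $\rho\ge\delta$. Suppose each task $(Z,W)$ names at most $b$ arbitrary subcurves of $W$ and any number of aligned ones. Then a $(\rho,2c\rho)$-table for $(\pi,W)$ can be computed for every named $\pi$. This takes $wB^{O(1)}$ work per task, $O(\log^2 n)$ depth, and two batches of length $L/B$:*

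- *a tile batch, of volume at most $nB^2$;*
- *a remnant batch, of volume at most $b^2V$.*

*Proof.* A subcurve of $W$ consists of whole tiles and at most two *remnants*, each inside one tile. The tile batch pairs every tile with each of the at most two windows containing it. Its volume is $O((nB/L+1)w)=O(\lambda nB)$, because $L=O(n)$. The remnant batch pairs each remnant with its window. By (1), its volume is $O(b\lambda V)$.

Solve both at threshold $2\rho\ge\rho+\delta$ and apply Lemma 3.3 to each $\pi$. A window has $O(\lambda^2B^2)$ aligned subcurves, which gives the work bound. ∎

### 4.3 Surrogate search

Fix a task $(Z,W)$. Apply Lemma 3.4 to $Z$ at threshold $4r$, obtaining $Z'$ with $\Delta(Z,Z')\le8r$. Put $\ell=L/b$ and cut $Z'$ into *pieces* $Z_1,\dots,Z_k$, where $k\le b$. All but the last have exactly $\ell$ edges.

Call the task *feasible* if $\mathrm{Occ}_{4r}(Z,W)\ne\emptyset$. For an infeasible task the empty table is correct, so the search may abort it.

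**Lemma 4.4 (Partners).** *If the task is feasible, there are portals $x_0\le\dots\le x_k$ of $W$ such that*
$$\Delta\bigl(W[x_{i-1},x_{i'}],\ Z_i\circ\dots\circ Z_{i'}\bigr)\le13r\qquad(1\le i\le i'\le k).$$
*Moreover, for each $i<k$, the interval $[x_{i-1},x_i]$ has length at least $L/B$ and so contains an endpoint of a tile.*

*Proof.* Choose positions on $Z$, starting and ending at its endpoints, that the simplification maps to the ends of the pieces. Cut an occurrence of cost $4r$ at these positions, obtaining $y_0\le\dots\le y_k$ on $W$. Put $x_i=\lfloor y_i\rfloor_\delta$. The cost is at most $\delta+4r+8r\le13r$.

For $i<k$, Lemma 3.4(2) gives $\ell\le\lambda(y_i-y_{i-1}+2)$. Hence $x_i-x_{i-1}\ge\ell/\lambda-3\ge L/B$. ∎

We fix these portals for the analysis; the algorithm does not know them.

An index $i$ is *inner* if $D\le i\le k-D$. For inner $i$ and $0\le j\le D-1$, put $h=D-1-j$ and
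$$Z_i^j=Z_{i-h}\circ\dots\circ Z_{i+h},\qquad P_i^j=W[x_{i-h-1},x_{i+h}].$$
Thus $Z_i^{D-1}=Z_i$, $|Z_i^j|\le q\ell$, and $\Delta(P_i^j,Z_i^j)\le13r$. For $j\ge1$, Lemma 4.4 applied to the two outermost pieces of $Z_i^{j-1}$ gives an aligned subcurve $A$ with
$$P_i^j\subseteq A\subseteq P_i^{j-1}.\tag{2}$$

Partition $\{1,\dots,b\}$ into $q^j$ equal intervals, the *groups of rank $j$*. A set of inner indices is *$j$-sparse* if it has at most $q$ elements in each of them. The set of all inner indices is $(D-1)$-sparse. Choosing at most one index from each group of rank $j$ gives a $(j-1)$-sparse set.

Define
$$E_0=13cr,\qquad E_j=16c^3E_{j-1}.$$
A *rank-$j$ probe* of $i$ on a strip $Y$ is the query $(Z_i^j,Y)$, in a batch of length $q\ell=L/q^{D-1}$ and threshold $E_j/c$. It *succeeds* if its table is nonempty, and then yields a subcurve of $W$ within $E_j$ of $Z_i^j$.

The procedure $\textsf{Locate}(j,I)$ takes a $j$-sparse set $I$ and seeks such a subcurve for every $i\in I$. For $j=0$, it probes each $i$ on all of $W$ and aborts if a probe fails.

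For $j\ge1$, write $E=E_{j-1}$. The procedure first obtains a $(7cE,14c^2E)$-table $R_A$ for $(A,W)$ for every aligned $A\subseteq W$, by Lemma 4.3. Each group $G$ of rank $j$ keeps a width $\omega_G$ and a set $C_G$ of *candidates*. Initially $\omega_G=\ell$ and $C_G$ contains all strips of $W$ of that width. A group is *active* while it contains an unresolved index of $I$. The procedure repeats the following steps until no group is active, and aborts if that takes more than $(D+2)^2$ iterations.

1. Abort if $\sum_G\omega_G>q^2w$.
2. For each active $G$, call $A$ *popular* if $R_A$ appears in at least $|C_G|/q$ candidates. By Lemma 3.5, choose $O(q\log n)$ candidates so that each popular $R_A$ appears in one of them.
3. Make a rank-$j$ probe of every unresolved index in $G$ on every chosen candidate. An index with a successful probe is resolved.
4. Select one unresolved index from each group that is still active. Call $\textsf{Locate}(j-1,\cdot)$ on the selected indices.
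5. Let $\pi$ be the subcurve returned for the index selected in $G$. Obtain a $(2E,4cE)$-table for $(\pi,W)$ by Lemma 4.3. Delete from $C_G$ every candidate in which this table does not appear.
6. If $C_G$ is empty, multiply $\omega_G$ by $q$ and let $C_G$ contain all strips of the new width.

**Lemma 4.5 (Elimination).** *Suppose the task is feasible and $i$ is the index selected in $G$. Then Step 5 keeps every candidate that contains $P_i^{j-1}$, and it keeps fewer than $|C_G|/q$ candidates in total.*

*Proof.* We have $\Delta(\pi,P_i^{j-1})\le E+13r\le2E$. So the table of $\pi$ contains the endpoints of $P_i^{j-1}$ as a pair. This proves the first claim.

Let $A$ be as in (2). We show that $A$ is not popular. Otherwise some chosen candidate $Y$ contains a subcurve within $14c^2E$ of $A$. Cut this matching down to $P_i^j$ and round. This gives an occurrence of $Z_i^j$ in $Y$ of cost at most
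$$14c^2E+13r+\delta\le16c^2E=E_j/c.$$
The probe of $i$ on $Y$ would then have succeeded, but $i$ is unresolved.

Now let $Y$ be a candidate that is kept. It contains a subcurve within $4cE$ of $\pi$, hence within $6cE$ of $P_i^{j-1}$. Cut this matching down to $A$ and round. This gives an occurrence of $A$ in $Y$ of cost at most $7cE$, so $R_A$ appears in $Y$. Since $A$ is not popular, fewer than $|C_G|/q$ candidates have this property. ∎

**Lemma 4.6 (Search).** *For a feasible task, $\textsf{Locate}(j,I)$ does not abort. Over all tasks, it creates a number of batches that is bounded in terms of $D$, and each batch of probes has volume at most $q^5V$. Apart from these batches it uses $wB^{O(1)}$ work per task and $O(\log^2 n)$ depth.*

*Proof.* We use induction on $j$. For $j=0$, each probe succeeds because $W$ contains $P_i^0$.

Let $j\ge1$. The *span* of a group $G$ is the smallest subcurve containing $P_i^{j-1}$ for all $i\in I\cap G$. Let $s_G$ be its parameter length, or $0$ if $I\cap G$ is empty. Once $\omega_G\ge s_G$, some candidate contains the span, and by Lemma 4.5 it is never deleted. Hence $\omega_G\le\ell+qs_G$ at all times. Each interval $[x_{i-1},x_i]$ is part of at most $2D$ spans. Therefore
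$$\sum_G\omega_G\le b\ell+4Dqw\le q^2w,$$
and Step 1 does not abort.

There are at most $2\lambda b+1\le q^{D+1}$ strips of any width $\omega_G$. By Lemma 4.5, Step 5 is applied to a group at most $D+1$ times per width. The width $\ell q^{D+1}=qL$ exceeds $|W|$, so a group uses at most $D+2$ widths. Every group thus becomes inactive within $(D+2)(D+1)+1\le(D+2)^2$ iterations.

The cost bounds hold for infeasible tasks too, because of the abort rules. Each iteration creates three batches and one call of lower rank. In Step 3, a task contributes volume
$$\sum_G q\cdot O(q\log n)\cdot(2\omega_G+q\ell)=O(q^4w\log n),$$
and a call of rank $0$ contributes less. By (1), the total is at most $q^5V$. There are $B^{O(1)}$ groups, candidates, and aligned subcurves per task, so Lemmas 3.5 and 4.3 give the remaining bounds. ∎

### 4.4 Completing the continuous algorithm

Call $\textsf{Locate}(D-1,\cdot)$ on all inner indices. Query each of the at most $2D$ other pieces on all of $W$ at threshold $13r$, in one more batch of probes, and abort if a table is empty. Put $E=E_{D-1}$. A task that has not aborted now has, for each piece, a surrogate $\pi_i\subseteq W$ with $\Delta(\pi_i,Z_i)\le E$.

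Lemma 4.3 gives a $(2E,4cE)$-table for each $(\pi_i,W)$. By the triangle inequality, this is an $(E,5cE)$-table for $(Z_i,W)$. Since $E\ge12r+\delta$, Lemma 3.3 gives a $(12r,5cE)$-table for $(Z',W)$. This is a $(4r,5cE+8r)$-table for $(Z,W)$. After Lemma 4.2, the factor is
$$65c^2(16c^3)^{D-1}+11\le(16c^3)^D\le c^{5D}=c_\iota,$$
where we used $c\ge8$. This completes the induction on the level.

**Work and depth.** Start with the batch that has host $\tau$, length $q^{D^3}=O(n)$, threshold $\delta$, and the single query $(\sigma,\tau)$. Its level is $D^2$. Each batch creates a bounded number of batches of lower level. So there are $O(1)$ batches in all, and every threshold is $O(\delta)$. Excluding its recursive calls, a batch costs $(V+n)B^{O(1)}$ work and $O(\log^2 n)$ depth.

The initial batch and every tile batch have volume at most $nB^2$. A probe batch divides the length by $q^{D-1}$ and multiplies the volume by at most $q^5$. A remnant batch divides the length by $B$ and multiplies the volume by at most $b^2=B^{2/D}$. In both cases the volume grows by at most the ratio of the lengths raised to the power $5/(D-1)$. Every batch therefore has volume at most
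$$nB^2\cdot\bigl(q^{D^3}\bigr)^{5/(D-1)}=n^{1+O(1/D)}.$$

*Proof of Theorem 4.1.* Solve the initial batch, and accept if its table contains $(0,|\tau|)$. This is correct for $\alpha=c_{D^2}=8^{(5D)^{D^2}}$. The depth is $O(\log^2 n)$. The work is $n^{1+O(1/D)}$, which is $O(n^{1+\varepsilon})$ for a suitable $D=O(1/\varepsilon)$. ∎

**Theorem 4.7 (Continuous Fréchet approximation).** *Suppose the vertices of $\tau$ and $\sigma$ have integer coordinates with $n^{O(1)}$ bits. For every fixed $\varepsilon>0$, a deterministic algorithm approximates $d_{\mathrm F}(\tau,\sigma)$ within a factor depending only on $\varepsilon$, in $O(n^{1+\varepsilon})$ work and $O(\log^2 n)$ depth.*

*Proof.* Let $U\ge1$ bound the absolute values of the coordinates. By [AG95], the distance is a vertex-to-vertex distance, a vertex-to-edge distance, or the common distance of two distinct vertices from a point on an edge. Hence it is either $0$ or lies in $[1/\Gamma,\Gamma]$, where $\Gamma=2\sqrt d\,U$.

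Use Theorem 4.1 with $\varepsilon/2$. If it accepts a power of two just below $1/(\alpha\Gamma)$, return $0$. Otherwise run a wide search with $\gamma=\varepsilon/2$ over the larger powers of two, up to the first one above $\Gamma$. It finds a rejected $v$ with $2v$ accepted. Then $v<d_{\mathrm F}(\tau,\sigma)\le2\alpha v$. ∎

## 5 Discrete Fréchet Algorithms

In this section the curves lie in an arbitrary metric space, and $\delta^*=d_{\mathrm{dF}}(\tau,\sigma)$.

### 5.1 A constant factor

**Theorem 5.1 (Discrete Fréchet approximation).** *For every fixed $\varepsilon>0$, a deterministic algorithm approximates $\delta^*$ within a factor depending only on $\varepsilon$, in $O(n^{1+\varepsilon})$ work and $O(\log^2 n)$ depth.*

*Proof.* The proof of Theorem 4.1 uses only the facts in Section 3, so it holds verbatim for $d_{\mathrm{dF}}$. We use it with $\varepsilon/2$. We have $\delta^*=0$ exactly when the curves agree after removing consecutive repetitions, so assume $\delta^*>0$.

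Let $l_1<\dots<l_k$ be the distinct positive edge lengths of the two curves, and put $l_0=0$ and $l_{k+1}=\infty$. A wide search finds $i$ with $l_i\le\delta^*\le\alpha l_{i+1}$. Call an edge *long* if its length exceeds $l_i$. Removing the long edges splits each curve into *runs*. If the curves have equally many runs, let $u$ be the maximum of $l_i$ and the distances between the first vertices of corresponding runs.

Suppose $\delta^*<l_{i+1}/3$. When an optimal matching traverses a long edge of one curve, the point on the other curve moves by at least $l_{i+1}-2\delta^*>l_i$. So it traverses a long edge as well. The runs therefore correspond, their first vertices are matched, and $u\le\delta^*$. Matching run to run shows $\delta^*\le(2n+1)u$.

Thus $\delta^*$ lies in $[u,(2n+1)u]$ or in $[l_{i+1}/3,\alpha l_{i+1}]$. Run the gap procedure in parallel on $O(\log n)$ thresholds that cover these intervals with ratio $2$. The least accepted threshold $v$ satisfies $\delta^*\le\alpha v\le2\alpha\delta^*$. ∎

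### 5.2 Box tables

We now turn to the factor three. Simplification would lose too much here, so we record paths through all four sides of a rectangle.

**Theorem 5.2 (Discrete gap decision with factor three).** *For every fixed $\varepsilon>0$, a randomized procedure accepts with high probability if $\delta^*\le\delta$ and always rejects if $\delta^*>3\delta$. It uses $O(n^{5/3+\varepsilon})$ work and $O(\log^3 n)$ depth.*

A *box* $X\times Y$ is a grid of vertex pairs, or *cells*, with $X$ horizontal. Its *entrances* are the cells on the left and bottom sides, and its *exits* those on the top and right sides. Order both sets by $i-j$, where $(i,j)$ is the cell.

An entrance is *$r$-connected* to an exit if a path of cost at most $r$ joins them. Paths whose entrances and exits come in opposite orders share a cell. So, as in Lemma 3.2, the hull of a set of $r$-connected pairs consists of $r$-connected pairs. The *exact $r$-table* of the box is the set of all such pairs.

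**Lemma 5.3 (Merging).** *Tables of two boxes with a common side can be merged in work near-linear in the perimeter and $O(\log n)$ depth. The result contains the ends of every path whose parts in the two boxes are recorded in the given tables. It has only $\rho$-connected pairs if they do.*

*Consequently, an exact table of $X\times Y$, and a path for any given pair in it, can be computed in $\widetilde O(|X||Y|)$ work and $O(\log^2 n)$ depth.*

*Proof.* Extend the table of the left or lower box by the identity on the entrances of the other box that are off the common side. Extend the table of the other box by the identity on the exits of the first that are off the common side. Now apply Lemma 3.3(1) to the composition.

For an exact table, recursively halve the longer side down to $2\times2$ grids. To recover a path, descend this recursion. Whenever the path changes halves, test all cells of the common side in parallel to find one through which it can pass. ∎

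### 5.3 Exact surrogates by sampling

The following search adapts the tree sampling that Andoni, Krauthgamer, and Onak [AKO10] introduced for edit distance.

**Lemma 5.4 (Sampling search).** *Fix an integer $D\ge1$. Let $|X|\le M\le n$, and let $Y_1,\dots,Y_k$ be at most $M$ consecutive pieces of a curve, each with at most $h$ edges. There is a procedure with $\widetilde O(hMn^{1/D})$ work and $O(\log^3 n)$ depth that either fails or returns, for every $i$, a subcurve of $X$ and a matching of it to $Y_i$ of cost at most $\delta$. If $Y_1\circ\dots\circ Y_k$ is within $\delta$ of a subcurve of $X$, it succeeds with high probability.*

*Proof.* A *probe* of a piece on a strip decides by Lemma 5.3 whether the strip contains an occurrence of cost at most $\delta$, and recovers one if so. We describe a phase that resolves half of the unresolved pieces, and run it $O(\log n)$ times. For the analysis, cut a matching of the whole concatenation to give each piece a *partner* in $X$.

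Let $k'$ pieces be unresolved. Put $a=\lceil k'^{1/D}\rceil$ and $K=6D^22^D$. Place these pieces, in order, at the leaves of a complete $a$-ary tree of height $D$. Pad it to $a^D\le2^Dk'$ leaves with dummies, whose probes always succeed and whose partner is the last vertex of $X$.

Nodes at depth $j$ use strips of width $\omega_j=\lceil KM/a^j\rceil$. The only strip at depth $0$ is $X$, and each strip meets $O(a)$ strips of the next depth. For a leaf $v$, let $\mathrm{val}(v,S)\in\{0,1\}$ be the result of its probe on the strip $S$. For an internal node, let
$$\mathrm{val}(v,S)=\frac1a\sum_{u\text{ child of }v}\ \max_{S'\text{ meets }S}\mathrm{val}(u,S').$$

*The root has a high value.* The span of a node is the smallest subcurve containing the partners of its leaves. Spans at one depth are interior-disjoint, so at most a $1/K$ fraction of those at depth $j$ are longer than $\omega_j$. Every other span lies in a strip, and strips containing the spans of a node and its child meet. Hence $\mathrm{val}(\text{root},X)\ge1-D/K$.

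*Values can be estimated.* At each internal node sample $g=O(K^2\log n)$ children with replacement. Define $\mathrm{est}$ like $\mathrm{val}$, but averaging over the sample. By Hoeffding's inequality and a union bound, with high probability the sampled terms in the displayed formula average to within $1/K$ of $\mathrm{val}(v,S)$, for all $(v,S)$. Induction from the leaves then gives $|\mathrm{est}-\mathrm{val}|\le D/K$ everywhere.

*Descent.* Assign $X$ to the root. At each depth in turn, assign to every node a strip that meets its parent's strip and maximizes $\mathrm{est}$. The average value of the assigned pairs drops by at most $2D/K$ per depth. So at most $3D^2a^D/K\le k'/2$ leaves fail on their assigned strips.

At depth $j$ we evaluate $O(a^{j+1})$ estimates, each with $O((ag)^{D-j})$ probes. A probe costs $\widetilde O(h\omega_D)$ work, and $a^D\omega_D=O(M)$. A phase therefore takes $\widetilde O(ahM)$ work and $O(\log^2 n)$ depth. ∎

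### 5.4 Completing the discrete algorithm

*Proof of Theorem 5.2.* We follow the block scheme of [HO26], with Lemma 5.4 in place of its scan. Put $M=\lceil n^{2/3}\rceil$, $h=\lceil n^{1/3}\rceil$, and $D=\lceil3/\varepsilon\rceil$. Cut both curves into blocks of $M$ edges, the last possibly shorter.

For every block $X$ and every dyadic interval $J$ of $X$, compute the exact $2\delta$-table of $X\times J$. This takes $\widetilde O(nM)$ work in total. Afterwards, the exact $2\delta$-table of $X\times\pi$ for any subcurve $\pi$ of $X$ takes $\widetilde O(M)$ work, by merging. A degenerate $\pi$ is handled directly.

Fix a pair of blocks $X\times Y$, and consider paths that enter at the bottom. Cut $Y$ into $k=O(M/h)$ pieces $Y_i$ of at most $h$ edges. Run a wide search with $\gamma=1/D$ over the number of initial pieces passed to Lemma 5.4. It finds $k'\ge0$ such that surrogates $\pi_1,\dots,\pi_{k'}$ are known, and either $k'=k$ or the search for $k'+1$ pieces failed. With high probability, no path of cost $\delta$ from the bottom crosses more than $k'$ whole pieces.

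For $i\le k'$, the matching of $Y_i$ to $\pi_i$ gives a nondecreasing map $\nu$ from the vertices of $Y_i$ to those of $\pi_i$ that preserves both endpoints. Record a bottom entrance and an exit of $X\times Y_i$ if their images under $(x,y)\mapsto(x,\nu(y))$ are $2\delta$-connected in $X\times\pi_i$. This map preserves the order of the exits, so the relation is a table and is computed by binary searches. By the triangle inequality, it contains every $\delta$-connected pair that starts at the bottom, and it contains only $3\delta$-connected pairs.

Use the exact $\delta$-table for piece $k'+1$, if it exists, and empty tables for later pieces. Merge all of them. Treat left entrances in the same way with the curves exchanged, and take the hull of the union. The resulting table of $X\times Y$ contains all $\delta$-connected pairs with high probability, and it always contains only $3\delta$-connected pairs. Finally, merge the tables of all block pairs by recursive halving. Accept if the two extreme corners are related.

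Each of the $O(n^{2/3})$ block pairs costs $\widetilde O(hMn^{2/D}+M^2/h)=O(n^{1+\varepsilon})$ work. The preprocessing and the final merging take $\widetilde O(n^{5/3})$ work. The depth is $O(\log^3 n)$. ∎

**Theorem 5.5 (Discrete $(3+\varepsilon)$-approximation).** *For every fixed $\varepsilon>0$, a randomized algorithm computes a $(3+\varepsilon)$-approximation of $\delta^*$ with high probability, in $O(n^{5/3+\varepsilon})$ work and $O(\log^3 n)$ depth.*

*Proof.* Theorem 5.1 detects $\delta^*=0$ and otherwise confines $\delta^*$ to an interval of constant ratio. Cover this interval by $O(1)$ thresholds with ratio $1+\varepsilon/3$, and run Theorem 5.2 on all of them. With high probability, the least accepted threshold $v$ satisfies $\delta^*\le3v\le(3+\varepsilon)\delta^*$. ∎

## 6 Discussion

Our two searches use different information. The deterministic search treats a failed probe as evidence about all similar places in the host. This requires the triangle inequality and costs a constant factor at every rank. The sampling search returns surrogates of cost $\delta$, the quality asked for in the open problem of [LW26], but it needs randomness.

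**Open Problem 6.1.** *Is there a deterministic $(3+\varepsilon)$-approximation of the Fréchet distance with $n^{5/3+o(1)}$ work and polylogarithmic depth?*

Two sequential questions also remain open here. We do not know whether the factor $3+\varepsilon$ can be reached with an exponent below $5/3$. Nor do we know whether a factor polynomial in $1/\varepsilon$ is possible in $O(n^{1+\varepsilon})$ time.

## References

[AALM90] A. Apostolico, M. J. Atallah, L. L. Larmore, and S. McFaddin. Efficient parallel algorithms for string editing and related problems. *SIAM J. Comput.*, 1990.

[AG95] H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.*, 1995.

[AHMW05] P. K. Agarwal, S. Har-Peled, N. H. Mustafa, and Y. Wang. Near-linear time approximation algorithms for curve simplification. *Algorithmica*, 2005.

[AKO10] A. Andoni, R. Krauthgamer, and K. Onak. Polylogarithmic approximation for edit distance and the asymmetric query complexity. *FOCS*, 2010.

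[BFFF26] L. Barenboim, A. Filtser, O. Filtser, and O. Fischer. How to walk a dog in parallel: On parallel computation of the discrete Fréchet distance. arXiv:2610.29296.

[BOS19] K. Buchin, T. Ophelders, and B. Speckmann. SETH says: Weak Fréchet distance is faster, but only if it is continuous and in one dimension. *SODA*, 2019.

[Bri14] K. Bringmann. Why walking the dog takes time: Fréchet distance has no strongly subquadratic algorithms unless SETH fails. *FOCS*, 2014.

[CH26] T. M. Chan and I. M. Hair. Shaving two logs for discrete and continuous Fréchet distance. arXiv:2610.16360.

[CHZ25] S.-W. Cheng, H. Huang, and S. Zhang. Constant approximation of Fréchet distance in strongly subquadratic time. *STOC*, 2025.

[Col88] R. Cole. Parallel merge sort. *SIAM J. Comput.*, 1988.

[EM94] T. Eiter and H. Mannila. Computing discrete Fréchet distance. Technical report, TU Vienna, 1994.

[HO26] T. van der Horst and T. Ophelders. A strongly-subquadratic $(3+\varepsilon)$-approximation for the Fréchet distance for paths in metric spaces. arXiv:2607.08893.

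[HWZ26] H. Huang, Z. Wang, and S. Zhang. Constant approximation of Fréchet distance in near-linear time. arXiv:2611.00240.

[Kat26] M. J. Katz. A simple bootstrap for constant-factor approximation of the discrete Fréchet distance. arXiv:2612.01803.

[Lit88] N. Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. *Machine Learning*, 1988.

[Lub86] M. Luby. A simple parallel algorithm for the maximal independent set problem. *SIAM J. Comput.*, 1986.

[LW26] L. Liu and J. Wang. $(5+\epsilon)$-approximation of Fréchet distance in strongly subquadratic time. arXiv:2607.06864.
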